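\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem1}{Main Theorem 1}
\newtheorem*{maintheorem2}{Main Theorem 2}
\newtheorem*{corollary2}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\bExt}{\overline{\operatorname{Ext}}{\vphantom E}}
\newcommand{\sExt}{\widehat{\operatorname{Ext}}{\vphantom E}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
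\newcommand{\lot}{\otimes^{\mathrm L}}
\newcommand{\gdim}{\operatorname{G-dim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\renewcommand{\H}{\mathrm{H}}

\begin{document}
\title[Torsion over the Yoneda algebra]{Torsion over the Yoneda algebra and Gorenstein analogues of conjectures of Vasconcelos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,\kk)$ be a commutative noetherian local ring. We prove that a finitely generated module $M$ has finite projective dimension if and only if $\Ext_R(M,\kk)$ is a torsion module over $\Ext_R(\kk,\kk)$. It even suffices that the action be trivial in one window of degrees, whose length depends only on $R$. Dually, $R$ is Gorenstein if and only if $\Ext_R(\kk,R)$ is torsion. We then establish Gorenstein analogues of two conjectures of Vasconcelos. In characteristic zero, a reduced or positively graded algebra is Gorenstein as soon as its conormal module, or its module of K\"ahler differentials, has finite Gorenstein dimension. For the conormal module this holds in every characteristic when $\Ext_R(\kk,\kk)$ is generated in degrees at most two.
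\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,\kk)$ be a commutative noetherian local ring and let $\E=\Ext_R(\kk,\kk)$ be its Yoneda algebra. Unless stated otherwise, $R$-modules are finitely generated. Composition makes $\Ext_R(M,\kk)$ a left $\E$-module and $\Ext_R(\kk,M)$ a right $\E$-module. A graded $\E$-module is \emph{torsion} if each of its elements is annihilated by $\E^j$ for all $j\gg0$.

These actions lie behind several characterizations of local rings. Suppose that the natural map
\[
\varepsilon_M\colon\Ext_R(\kk,M)\longrightarrow\Ext_R(\kk,M/\m M)
\]
is nonzero. Avramov and Iyengar \cite{AI} showed that $R$ is regular if $M$ has finite projective dimension. Ferraro \cite{Fer} showed that $R$ is Gorenstein if $M$ has finite Gorenstein dimension, and so answered a question of Takahashi on summands of syzygies of $\kk$. The condition $\varepsilon_M\ne0$ ties $M$ closely to the residue field. This leaves two questions. What does the action of $\E$ detect for an arbitrary module? Which other modules naturally attached to $R$ force it to be Gorenstein when their Gorenstein dimension is finite?

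For the first question, one would like to know that a module of infinite projective dimension always has a cohomology class with an infinite orbit under $\E$. This was known in the following cases.
\begin{enumerate}
\item $\Ext_R(M,\kk)$ is finitely generated over $\E$. By a theorem of Gulliksen \cite{Gul74} this covers all modules over complete intersections, where it is the reason that support varieties detect finite projective dimension \cite{Avr89}. Over other rings finite generation can fail even for $M=\m$, see \cite{Roos}.
\item $\varepsilon_M\neq0$, for instance when $M$ is a nonzero quotient of a syzygy of $\kk$. Here the statement follows from the absence of torsion in $\E$ for singular $R$; compare \cite{AI,AV,Mar}.
\end{enumerate}
We prove it for all modules over all local rings, together with a uniform finite version. Below, $\bExt$ denotes bounded cohomology.

\begin{maintheorem1}[Theorem \ref{thm:torsion}]
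There is an integer $w\geq1$, depending only on $R$, such that the following conditions are equivalent for every $R$-module $M$:
\begin{enumerate}
\item $\pd_RM<\infty$.
\item The $\E$-module $\Ext_R^{\geq n}(M,\kk)$ is torsion for some $n$.
\item For some $n>\depth R$ one has $\E^j\cdot\Ext^i_R(M,\kk)=0$ whenever $i\geq n$, $j\geq1$ and $i+j\leq n+w$.
\item The natural map $\bExt_R^i(M,\kk)\to\Ext_R^i(M,\kk)$ is surjective for $i\gg0$.
\end{enumerate}
If $\m^s=0$, one may take $w=2^{s-1}$.
\end{maintheorem1}

Condition (4) says that the map to stable cohomology $\Ext^i_R(M,\kk)\to\sExt^i_R(M,\kk)$ is zero for $i\gg0$. The criterion of Avramov and Veliche \cite{AV} requires its target to vanish. There is a dual theorem for injective dimension. It shows that $R$ is Gorenstein if and only if $\Ext_R(\kk,R)$ is torsion, and if and only if the right action on $\bExt_R(\kk,\kk)$ used in \cite{Fer} is torsion, see Corollary~\ref{cor:inj}.

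The proof starts from a standard fact: tensoring with a DG algebra resolution of $\kk$ untwists the differential of any minimal free resolution. The untwisting is an infinite triangular matrix, and its reduction modulo $\m$ is the action of $\E$. We show that if this reduction has finite columns, then the untwisting can be carried out with finite columns modulo any prescribed power of $\m$. This produces cohomology classes that cannot exist above the depth of $R$. The closest earlier arguments we know need stronger input, such as matrices with entries in a high power of $\m$ \cite{KL}, or a composite of several ring maps that are trivial in homology \cite{AHIY,McC}.

We turn to the second question. Vasconcelos \cite{Vas78,Vas85} conjectured that a quotient $R=Q/I$ of a regular local ring is a complete intersection if the conormal module $I/I^2$ has finite projective dimension over $R$. He conjectured the same for the module of K\"ahler differentials in characteristic zero. Avramov and Herzog \cite{AH} proved both statements for graded algebras in characteristic zero, and Briggs \cite{Bri} proved the first in general. The injective dimension of $I/I^2$ is studied by Gheibi and Kimura \cite{GK}. Our second main result gives the analogues for Gorenstein dimension.

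\begin{maintheorem2}[Theorems \ref{thm:conormal} and \ref{thm:kahler}]
Let $R=Q/I$ with $(Q,\n)$ a regular local ring, and assume $\gdim_RI/I^2<\infty$. Then $R$ is Gorenstein in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q$ contains $\mathbb Q$, and $R_\p$ is Gorenstein for some prime ideal $\p$.
\item $Q=\kk[[x_1,\ldots,x_e]]$ with $\kk$ of characteristic zero, and $I$ is generated by polynomials that are homogeneous for some positive weights of the variables.
\item $I\subseteq\n^2$, and the algebra $\E$ is generated in degrees $1$ and $2$.
\end{enumerate}
If $R$ is essentially of finite type over a field $k_0$ of characteristic zero and $\gdim_R\Omega_{R/k_0}<\infty$, then $R$ is Gorenstein provided that some $R_\p$ is Gorenstein, or that $R$ is the localization of a positively graded $k_0$-algebra at its irrelevant ideal.
\end{maintheorem2}

No Cohen--Macaulay hypothesis is made. Case (c), which includes the local rings of Koszul algebras, allows any characteristic. The link between the two main theorems is that finite Gorenstein dimension of $I/I^2$ removes the obstruction to lifting the dualizing complex to $Q/I^2$. In case (c), Main Theorem~1 shows that only complexes of finite projective dimension can be lifted. This extends a theorem of Auslander, Ding and Solberg \cite{ADS} on complete intersections, see Theorem~\ref{thm:lift}. In characteristic zero we instead differentiate the lifted resolution and adapt the classical proof that a module with a connection is free \cite[Proposition 8.8]{Katz}. Derivations are used to control $I^2$ in \cite{AH,HH} as well.

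\begin{corollary2}[Corollary \ref{cor:reduced}]
Let $R=Q/I$ be reduced, where $Q$ is a regular local ring essentially of finite type over a field $k_0$ of characteristic zero. Then
\[
R\text{ is Gorenstein}\iff\gdim_RI/I^2<\infty\iff\gdim_R\Omega_{R/k_0}<\infty .
\]
\end{corollary2}

Two limits should be stated. We have not proved the conormal statement without one of the hypotheses (a)--(c). Also, unlike \cite{Fer}, we use finite Gorenstein dimension in full, and not only the eventual vanishing of $\Ext_R^i(-,R)$. In particular, our results do not settle the commutative Tachikawa conjecture of \cite{ABS}.

Section~2 fixes notation, recalls the facts we use, and introduces the matrices of operators in which the untwisting takes place. Section~3 proves Main Theorem~1 and then treats conormal modules and differentials.

\section{Background and setup}

Complexes are graded homologically, and $X^i=X_{-i}$. A complex $M$ is \emph{homologically finite} if the module $\H(M)$ is finitely generated. Such a complex has a minimal free resolution $F$, which is a bounded below complex of finite free modules with $\partial F\subseteq\m F$. We write $\pd_RM<\infty$ if $F$ is bounded. We set $\sup M=\sup\{i\mid\H_i(M)\neq0\}$. If $K$ is the Koszul complex on a generating set of $\m$, then
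\[
\depth M=\inf\{i\mid\Ext_R^i(\kk,M)\neq0\}=\inf\{i\mid\H^i\Hom_R(K,M)\neq0\}.
\]

\subsection*{The Yoneda action and bounded cohomology}
Let $P\to\kk$ be a minimal free resolution. It has the structure of a DG $R$-algebra with $P_0=R$, by Gulliksen and Schoeller; see \cite[Theorem 6.3.5]{IFR}. Minimality gives
\[
\E^j=\Hom_R(P_j,\kk),\qquad\Ext_R^n(M,\kk)=\Hom_R(F_n,\kk).
\]
If $\alpha\in\Ext^n_R(M,\kk)$ is lifted to a cycle $a\in\Hom_R(F,P)^n$, then $\eta\alpha$ is the restriction of $\eta\circ a$ to $F_{n+j}$, for $\eta\in\E^j$.

The maps $F\to P$ that vanish on $F_i$ for $i\gg0$ form a subcomplex of $\Hom_R(F,P)$. Its cohomology is the bounded cohomology $\bExt_R(M,\kk)$, and that of the quotient is the stable cohomology $\sExt_R(M,\kk)$, see \cite{AV}. The description of the action above shows that the image of $\bExt_R(M,\kk)\to\Ext_R(M,\kk)$ is torsion.

\subsection*{The homotopy Lie algebra}
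We use the following facts from \cite[Section 10.2]{IFR}. The algebra $\E$ is the universal enveloping algebra of the homotopy Lie algebra $\pi(R)$. In particular $\E^1=\pi^1(R)$ and $\E^2=\pi^2(R)+\E^1\E^1$, and $\xi^2\in\pi^2(R)$ for each $\xi\in\E^1$.

Let $(Q,\n)$ be a regular local ring and $I'\subseteq I\subseteq\n^2$ ideals, with $R=Q/I$ and $R'=Q/I'$. Then $\pi^2(R)$ is the $\kk$-dual of $I/\n I$. Restriction of scalars gives a homomorphism of algebras $\E\to\Ext_{R'}(\kk,\kk)$. It sends $\pi^2(R)$ to $\pi^2(R')$ by the dual of $I'/\n I'\to I/\n I$.

\subsection*{Dualizing complexes and Gorenstein dimension}
Every quotient of a regular local ring has a dualizing complex $D$, which we normalize by $\RHom_R(\kk,D)\simeq\kk$. The functor $(-)^\dagger=\RHom_R(-,D)$ is a duality on homologically finite complexes. The ring $R$ is Gorenstein if and only if $\pd_RD<\infty$.

Over a Gorenstein ring every module has finite Gorenstein dimension, and this dimension is unchanged by completion. Beyond this we need one theorem, due to Foxby: if $\gdim_RN<\infty$, then the natural morphism $N\to\RHom_R(D,D\lot_RN)$ is an isomorphism, see \cite[Theorem 3.1.10]{Chr}. Hence
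\begin{equation}\label{eq:foxby}
\gdim_RN<\infty\quad\Longrightarrow\quad\Ext^i_R(D,D\lot_RN)=0\ \text{ for all }i\neq0.
\end{equation}

\subsection*{Operators}
Fix a homologically finite complex $M$ with minimal free resolution $F$, and set $T=\Hom_R(F,R)$. Thus $\kk\otimes_RT^n=\Ext_R^n(M,\kk)$. Regard $T^n$ as a complex concentrated in homological degree $-n$, and let $C^n=P\otimes_RT^n$. This is a DG $P$-module, whose differential we call $\partial$. The complex $P\otimes_RT$ is $\bigoplus_nC^n$ with differential $\partial+\delta$, where
\[
\delta(a\otimes v)=(-1)^{|a|}a\otimes\partial^Tv .
\]
One has $\partial C^n\subseteq\m C^n$ and $\delta C^n\subseteq\m C^{n+1}$, as well as $\delta^2=0=\partial\delta+\delta\partial$. Replacing the direct sum by the degreewise product gives the complex $\Hom_R(F,P)$.

Let $\Lambda$ be an interval of integers. An \emph{operator} of degree $i$ on $\Lambda$ is a family $\theta=(\theta_{mn})$ of $P$-linear maps $\theta_{mn}\colon C^n\to C^m$ of degree $i$, indexed by the pairs $m\geq n$ in $\Lambda$. Operators are multiplied as triangular matrices; each entry of a product is a finite sum. They form a DG algebra with differential
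\[
(d\theta)_{mn}=\partial\theta_{mn}-(-1)^i\theta_{mn}\partial .
\]
It is important that $d$ acts on each entry separately. The map $\delta$ is an operator of degree $-1$. Restriction to a subinterval is a homomorphism of DG algebras. We use the following terms.
\begin{itemize}
\item $\theta\equiv0\bmod\m^r$ means that $\theta_{mn}(C^n)\subseteq\m^rC^m$ for all $m\geq n$.
\item $\theta$ is \emph{column-finite} if, for each $n$, one has $\theta_{mn}=0$ for $m\gg0$. Sums, products and differentials of column-finite operators are column-finite.
\item $\theta$ has \emph{width} at most $b$ if $\theta_{mn}=0$ whenever $m-n>b$.
\item $\theta$ is \emph{unipotent} if it has degree $0$ and each $\theta_{nn}$ is the identity. Such an operator has a unipotent inverse.
\end{itemize}

\section{Main Results}

The first lemma supplies the complex against which we test. It also determines the constant $w$.

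\begin{lemma}\label{lem:X}
There is a bounded complex $X$ of modules of finite length such that $X_i=0$ for $i<0$, $\H_0(X)\neq0$, and
\[
\Ext_R^i(M,X)=0\quad\text{for }i>\depth R-\depth M
\]
for every homologically finite complex $M$.
\end{lemma}
\begin{proof}
Let $E$ be the injective hull of $\kk$, which need not be finitely generated, and put $Y=K\otimes_RE$. Then
\[
\H_i\RHom_R(M,Y)\cong\Hom_R(\H^i\Hom_R(K,M),E).
\]
This module has finite length and vanishes for $i<\depth M$. Taking $M=R$ shows that the lowest nonzero homology of $Y$ lies in degree $t=\depth R$. The complex $Y$ is bounded, its terms are $\m$-power torsion, and its homology has finite length. It therefore contains a quasi-isomorphic subcomplex of modules of finite length. Truncate this subcomplex softly below at degree $t$, and shift it down by $t$ to obtain $X$. Then $\Ext^i_R(M,X)\cong\H_{t-i}\RHom_R(M,Y)$, which gives the required vanishing.
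\end{proof}

Fix such a complex $X$ and an integer $s\geq1$ with $\m^sX=0$, and set
\[
w=2^{s-1}.
\]
When $R$ is artinian we may take $X=E$, so any $s$ with $\m^s=0$ will do. In the next three lemmas $M$ is homologically finite, and the notation is that of Section~2.

\begin{lemma}\label{lem:cycle}
Let $z\in P\otimes_RT$ be homogeneous of degree $-n$, and suppose its component in $C^n$ is $1\otimes v$ with $v\notin\m T^n$. If $(\partial+\delta)z\in\m^s(P\otimes_RT)$, then $n\leq\depth R-\depth M$.
\end{lemma}
\begin{proof}
As $X_{-1}=0$ and $\H_0(X)\neq0$, there are a chain map $X\to\kk$ and a cycle $x\in X_0$ that it sends to $1$. The element $z\otimes x$ is a cycle of $P\otimes_RT\otimes_RX$, because $\m^sX=0$. The chain map
\[
P\otimes_RT\otimes_RX\longrightarrow\kk\otimes_RT\otimes_R\kk
\]
sends it to the nonzero residue class of $v$. The target has zero differential, so $z\otimes x$ is not a boundary.

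Choose $b$ such that $z\otimes x$ lies in the subcomplex $P_{\leq b}\otimes_RT\otimes_RX$. This subcomplex then has nonzero homology in degree $-n$. It has a finite filtration with quotients $P_j\otimes_RT\otimes_RX$ for $0\leq j\leq b$. Hence $\H_{-n-j}(T\otimes_RX)\neq0$ for some $j\geq0$. Since $X$ is bounded, $T\otimes_RX\cong\Hom_R(F,X)$. Thus $\Ext^{n+j}_R(M,X)\neq0$, and Lemma~\ref{lem:X} gives the inequality.
\end{proof}

The equation $dg+\delta g=0$ below says that $(\partial+\delta)g=g\partial$, so that $g$ removes the twist $\delta$.

\begin{lemma}\label{lem:g}
There is a unipotent operator $g$ on $\mathbb Z$ with $dg+\delta g=0$ that has the following properties.
\begin{enumerate}
\item If $m>n$ and $\E^{m-n}\cdot\Ext^n_R(M,\kk)=0$, then $g_{mn}\equiv0\bmod\m$.
\item If $\Ext_R^{\geq n}(M,\kk)$ is torsion, then the restrictions of $g$ and $g^{-1}$ to $[n,\infty)$ are congruent modulo $\m$ to column-finite unipotent operators.
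\end{enumerate}
\end{lemma}
\begin{proof}
For each element $v$ of a basis of $T^n$ we construct $y_m\in P_{m-n}\otimes_RT^m$, for $m\geq n$, with
\[
y_n=1\otimes v,\qquad\partial y_{m+1}=-\delta y_m .
\]
Suppose $y_n,\ldots,y_m$ have been found. Then $\delta y_m$ is a cycle of $C^{m+1}$, since $\partial\delta y_m=-\delta\partial y_m$ and $\delta^2=0$. It lies in $\m C^{m+1}$, so it is in the kernel of the quasi-isomorphism $C^{m+1}\to\kk\otimes_RT^{m+1}$. Hence it is a boundary, and $y_{m+1}$ exists. Define $g_{mn}(a\otimes v)=ay_m$ for $a\in P$. Then $g$ is unipotent and $dg+\delta g=0$.

The family $(y_m)$ is a cycle of $\Hom_R(F,P)$ lifting the class $\bar v\in\Ext^n_R(M,\kk)$. Write $\bar P=\kk\otimes_RP$, and write $\bar g$ for the reduction of $g$ modulo $\m$. For every $\eta\in\E^{m-n}=\Hom_\kk(\bar P_{m-n},\kk)$ we obtain
\begin{equation}\label{eq:action}
(\eta\otimes1)\bigl(\bar g_{mn}(1\otimes\bar v)\bigr)=\pm\,\eta\bar v\quad\text{in }\Ext_R^m(M,\kk).
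\end{equation}
This proves (1).

For (2), let $l\geq n$. The finite-dimensional space $\Ext^l_R(M,\kk)$ generates a graded $\E$-submodule $V$ of finite dimension. By \eqref{eq:action}, $\bar g$ maps $1\otimes V$ into $\bar P\otimes_\kk V$. Being $\bar P$-linear, it preserves $\bar P\otimes_\kk V$. On this space $1-\bar g$ is nilpotent, since it strictly raises the degree of the factor $V$. Therefore $\bar g^{-1}=\sum_{i\geq0}(1-\bar g)^i$ preserves it as well. It follows that $g_{ml}$ and $(g^{-1})_{ml}$ vanish modulo $\m$ for $m\gg0$. Replacing by zero the off-diagonal entries that vanish modulo $\m$ gives the required operators.
\end{proof}

The next lemma is the central step. It replaces the infinite untwisting by finite approximations.

\begin{lemma}\label{lem:approx}
Let $g$ be a unipotent operator on an interval $\Lambda$ with $dg+\delta g=0$. Assume there are column-finite unipotent operators $g_1$ and $u$ with $g_1\equiv g$ and $u\equiv g^{-1}$ modulo $\m$. Then for every $r\geq1$ there is a column-finite unipotent operator $g_r$ on $\Lambda$ such that
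\[
g_r\equiv g\bmod\m,\qquad dg_r+\delta g_r\equiv0\bmod\m^r .
\]
If $g\equiv1\bmod\m$, then $g_r$ can be chosen of width at most $2^{r-1}-1$.
\end{lemma}
\begin{proof}
The given operator $g_1$ works for $r=1$, since $\partial$ and $\delta$ vanish modulo $\m$. Suppose $g_r$ has been constructed, and set
\[
e=dg_r+\delta g_r,\qquad h=g^{-1}g_r .
\]
The operator $e$ is column-finite, has zero diagonal, and vanishes modulo $\m^r$. The operator $h$ is unipotent and $h\equiv1\bmod\m$. The Leibniz rule and the equation $dg=-\delta g$ give $e=g\cdot dh$. Therefore
\begin{equation}\label{eq:dh}
dh=g^{-1}e\equiv ue\bmod\m^{r+1}.
\end{equation}

The operator $ue$ is column-finite and has zero diagonal. Define $h'$ by setting $h'_{mn}=h_{mn}$ if $(ue)_{mn}\neq0$, and $h'_{mn}=0$ otherwise. Then $h'$ is column-finite, has zero diagonal, and vanishes modulo $\m$. Because $d$ acts on each entry separately, \eqref{eq:dh} yields $dh'\equiv ue\bmod\m^{r+1}$.

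Put $g_{r+1}=g_r(1-h')$. This operator is column-finite and unipotent, and it is congruent to $g$ modulo $\m$. Moreover,
\[
dg_{r+1}+\delta g_{r+1}=e(1-h')-g_r\cdot dh'\equiv(1-g_ru)e\equiv0\bmod\m^{r+1}.
\]
Here the first congruence uses $h'\equiv0\bmod\m$, and the second uses $g_ru\equiv1\bmod\m$.

If $g\equiv1\bmod\m$, take $g_1=u=1$. When $g_r$ has width at most $b$, both $e$ and $h'$ have width at most $b+1$. So $g_{r+1}$ has width at most $2b+1$, and the bound follows by induction.
\end{proof}

We state the first main theorem for complexes, since it will be applied to dualizing complexes. For a nonzero module, the integer $n_0$ below is at most $\depth R$.

\begin{theorem}\label{thm:torsion}
Let $M$ be a homologically finite complex with $\H(M)\neq0$, and set
\[
n_0=\max\{\sup M,\ \depth R-\depth M\}.
\]
The following are equivalent:
\begin{enumerate}
\item $\pd_RM<\infty$;
\item the $\E$-module $\Ext_R^{\geq n}(M,\kk)$ is torsion for some $n$;
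\item for some $n>n_0$ one has $\E^j\cdot\Ext^i_R(M,\kk)=0$ whenever $i\geq n$, $j\geq1$ and $i+j\leq n+w$;
\item the map $\bExt_R^i(M,\kk)\to\Ext_R^i(M,\kk)$ is surjective for $i\gg0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) implies the others, because it gives $\Ext^i_R(M,\kk)=0$ for $i\gg0$. Condition (4) implies (2), because the image of bounded cohomology is torsion.

Assume (2) or (3). In case (2) we may increase $n$, so in both cases $n>n_0$. It suffices to prove $F_n=0$. Indeed, $F_{>n}$ is then a direct summand of $F$, and it is acyclic as $n>\sup M$. A minimal bounded below complex of finite free modules that is acyclic must be zero.

Suppose $F_n\neq0$, and choose $v\in T^n\setminus\m T^n$. Let $g$ be the operator of Lemma~\ref{lem:g}.

In case (2), Lemma~\ref{lem:g}(2) allows us to apply Lemma~\ref{lem:approx} on $\Lambda=[n,\infty)$ with $r=s$. Set $z=g_s(1\otimes v)$. This element lies in $P\otimes_RT$ because $g_s$ is column-finite. Its component in $C^n$ is $1\otimes v$. Since $\partial(1\otimes v)=0$, we have
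\begin{equation}\label{eq:z}
(\partial+\delta)z=(dg_s+\delta g_s)(1\otimes v)\in\m^s(P\otimes_RT).
\end{equation}

In case (3), Lemma~\ref{lem:g}(1) shows that $g\equiv1\bmod\m$ on $\Lambda=[n,n+w]$. Lemma~\ref{lem:approx} gives an operator $g_s$ on $\Lambda$ of width at most $w-1$. The element $z=g_s(1\otimes v)$ lies in $C^n\oplus\cdots\oplus C^{n+w-1}$. All components of $(\partial+\delta)z$ are therefore indexed by $\Lambda$, and \eqref{eq:z} holds again.

In either case Lemma~\ref{lem:cycle} yields $n\leq n_0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:inj}
For an $R$-module $N$ the following are equivalent:
\begin{enumerate}
\item $N$ has finite injective dimension;
\item the right $\E$-module $\Ext_R(\kk,N)$ is torsion;
\item for some $n>\dim R$ one has $\Ext^i_R(\kk,N)\cdot\E^j=0$ whenever $i\geq n$, $j\geq1$ and $i+j\leq n+w$.
\end{enumerate}
In particular, $R$ is Gorenstein if and only if $\Ext_R(\kk,R)$ is torsion, and if and only if $\bExt_R(\kk,\kk)$ is torsion as a right $\E$-module.
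\end{corollary}
\begin{proof}
We may assume $N\neq0$. Completion changes none of the conditions, and the same complex $X$ serves for the completed ring. So we may assume that $R$ has a dualizing complex.

Set $M=N^\dagger$. Then $\sup M\leq\dim R$, and $\depth M=0$ because $\Ext_R(\kk,M)\cong\Ext_R(N,\kk)$. The duality induces bijections
\[
\Ext^i_R(\kk,N)\longrightarrow\Ext^i_R(M,\kk),\qquad\E^j\longrightarrow\E^j,
\]
which reverse compositions up to sign. Now $N$ has finite injective dimension exactly when $\Ext^i_R(\kk,N)=0$ for $i\gg0$, that is, when $\pd_RM<\infty$. The equivalence follows from Theorem~\ref{thm:torsion}.

By \cite[Corollary 3.5]{bimodule} there is an isomorphism of right $\E$-modules
\[
\bExt_R(\kk,\kk)\cong\Ext_R(\kk,R)\otimes_\kk\Tor^R(\kk,\kk),
\]
where $\E$ acts on the tensor product through its coproduct. The subspace $\Ext_R(\kk,R)\otimes_\kk\Tor_0^R(\kk,\kk)$ is a submodule isomorphic to $\Ext_R(\kk,R)$. So if $\bExt_R(\kk,\kk)$ is torsion, then $R$ is Gorenstein. Conversely, if $R$ is Gorenstein, then $\bExt^i_R(\kk,\kk)=0$ for $i>\dim R$.
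\end{proof}

We now turn to conormal modules. The next lemma is the usual obstruction to lifting a complex along a square-zero extension, see \cite{ADS,Eis}. We include the proof because the lifted matrices are used later.

\begin{lemma}\label{lem:lift}
Let $R=Q/I$ with $Q$ local, and let $M$ be a homologically finite complex with $\Ext^2_R(M,M\lot_RI/I^2)=0$. Then the matrices of the differential of a minimal free resolution $F$ of $M$ can be lifted to matrices $\tilde\partial$ over $Q$ such that all entries of $\tilde\partial^2$ lie in $I^2$.
\end{lemma}
\begin{proof}
Choose any lift $\partial'$. The entries of $(\partial')^2$ lie in $I$, so $(\partial')^2$ defines an element of degree $-2$ in $\Hom_R(F,F\otimes_RI/I^2)$. This element is a cycle, since $(\partial')^2$ commutes with $\partial'$. By hypothesis it is a boundary. Thus there is a map $h$ of degree $-1$, with entries in $I$, such that $(\partial')^2\equiv\partial'h+h\partial'$ modulo $I^2$. Take $\tilde\partial=\partial'-h$.
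\end{proof}

When $R$ is a complete intersection, $I/I^2$ is free and $\E$ is generated in degrees $1$ and $2$. The following theorem then recovers the result of \cite{ADS} that $\Ext^2_R(M,M)=0$ forces finite projective dimension.

\begin{theorem}\label{thm:lift}
Let $R=Q/I$ with $(Q,\n)$ regular and $I\subseteq\n^2$. Assume that the map $\E\to\Ext_{Q/I^2}(\kk,\kk)$ has finite rank; this holds if $\E$ is generated in degrees $1$ and $2$. If $M$ is a homologically finite complex with
\[
\Ext^2_R(M,M\lot_RI/I^2)=0,
\]
then $\pd_RM<\infty$.
\end{theorem}
\begin{proof}
Set $R'=Q/I^2$, and let $\rho\colon\E\to\Ext_{R'}(\kk,\kk)$ be the map given by restriction of scalars.

Suppose first that $\E$ is generated in degrees $1$ and $2$. Since $I^2\subseteq\n I$, the map $\rho$ vanishes on $\pi^2(R)$. Hence its image is generated by $\rho(\E^1)$, and every element of $\rho(\E^1)$ has square zero. The image is therefore a quotient of the exterior algebra on $\E^1$, so it has finite dimension.

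In general, Lemma~\ref{lem:lift} provides a bounded below complex $F'$ of free $R'$-modules with $R\otimes_{R'}F'=F$. Consider the adjunction isomorphism
\[
\Ext_R(M,\kk)\longrightarrow\Ext_{R'}(F',\kk),\qquad\alpha\longmapsto\alpha'.
\]
It is given by restricting scalars and then composing with $F'\to F$. Thus $(\eta\alpha)'=\rho(\eta)\alpha'$ for $\eta\in\E$. As $\rho(\E^j)=0$ for $j\gg0$, the module $\Ext_R(M,\kk)$ is torsion. Theorem~\ref{thm:torsion} now gives $\pd_RM<\infty$.
\end{proof}

For the rest of the paper, $F$ is a minimal free resolution of the dualizing complex $D$. We let $J\subseteq\m$ be the ideal generated by the entries of all the matrices of $\partial^F$. It does not depend on the choice of $F$ or of bases. The two results in characteristic zero rest on the fact that derivations preserve $J$.

\begin{lemma}\label{lem:der}
Let $k_0$ be a field, and assume one of the following:
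\begin{enumerate}
\item $R=Q/I$ with $Q=k_0[[x_1,\ldots,x_e]]$, and $\gdim_RI/I^2<\infty$;
\item $R$ is essentially of finite type over $k_0$, and $\gdim_R\Omega_{R/k_0}<\infty$.
\end{enumerate}
Let $W$ be an $\m$-adically separated $R$-module, not necessarily finitely generated. Then $\theta(J)\subseteq JW$ for every $k_0$-linear derivation $\theta\colon R\to W$.
\end{lemma}
\begin{proof}
By the Leibniz rule, it is enough to show that $\theta$ sends each entry of $\partial^F$ into $JW$.

(1) By \eqref{eq:foxby} and Lemma~\ref{lem:lift}, there is a lift $\tilde\partial$ of $\partial^F$ such that $\tilde\partial^2$ has entries in $I^2$. Let $\tilde\partial_{x_i}$ be obtained from $\tilde\partial$ by differentiating each entry with respect to $x_i$. A derivation of $Q$ maps $I^2$ into $I$, so
\[
\tilde\partial_{x_i}\tilde\partial+\tilde\partial\,\tilde\partial_{x_i}\equiv0\bmod I .
\]
Hence the reduction of $\tilde\partial_{x_i}$ modulo $I$ is a cycle of degree $-1$ in $\Hom_R(F,F)$. Since $\Ext^1_R(D,D)=0$, it has the form $\partial^Fa-a\partial^F$, and so its entries lie in $J$.

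For $f\in Q$, with image $\bar f$ in $R$, one has
\[
\theta(\bar f)=\sum_{i=1}^e\frac{\partial f}{\partial x_i}\,\theta(\bar x_i).
\]
Indeed, the two sides agree on polynomials, both map $(x_1,\ldots,x_e)^j$ into $\m^{j-1}W$, and $W$ is separated. Applying this formula to the entries of $\tilde\partial$ proves the claim.

(2) Apply the universal derivation to each entry of $\partial^F$. This gives an element of degree $-1$ in $\Hom_R(F,F\otimes_R\Omega_{R/k_0})$. It is a cycle, as one sees by differentiating the equation $(\partial^F)^2=0$. By \eqref{eq:foxby} it is a boundary, so its entries lie in $J\Omega_{R/k_0}$. The claim follows because $\theta$ factors through the universal derivation.
\end{proof}

\begin{lemma}\label{lem:char0}
In the situation of Lemma~\ref{lem:der}, assume that $k_0$ has characteristic zero. Then $R$ is Gorenstein in each of the following cases:
\begin{enumerate}
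\item $R_\p$ is Gorenstein for some prime ideal $\p$;
\item $R$ is the localization or the completion of a finitely generated positively graded $k_0$-algebra at its irrelevant ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that $F$ is bounded.

(1) We may assume $\p\neq\m$. The local domain $R/\p$ is dominated by a discrete valuation ring. Let $V$ be its completion, and let $\gamma\colon R\to V$ be the resulting local homomorphism, whose kernel is $\p$. In characteristic zero every subfield of $V$ is contained in a coefficient field. So we can write $V=\kappa[[t]]$ with $\gamma(k_0)\subseteq\kappa$.

The map $\frac{d}{dt}\circ\gamma\colon R\to V$ is a $k_0$-linear derivation into a separated $R$-module. By Lemma~\ref{lem:der} and the Leibniz rule, the ideal $JV$ is stable under $d/dt$. It is a proper ideal, and for $a\geq1$ the ideal $(t^a)$ is not stable under $d/dt$ in characteristic zero. Thus $JV=0$, which means that $J\subseteq\p$.

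It follows that $F_\p$ is a \emph{minimal} free resolution of $D_\p$ over $R_\p$. The complex $D_\p$ is dualizing for the Gorenstein ring $R_\p$, so $F_\p$ is bounded. Hence $F$ is bounded.

(2) The graded algebra has a graded dualizing complex, and $F$ is obtained from its minimal graded free resolution by localization or completion. So $J$ is generated by homogeneous elements of positive degree. The Euler derivation extends to a derivation $\theta\colon R\to\m$, with $\theta(f)=\deg(f)f$ for homogeneous $f$. Lemma~\ref{lem:der}, with $W=\m$, gives $\theta(J)\subseteq\m J$. As the characteristic is zero, we get $J\subseteq\m J$, and so $J=0$. Thus $F$ has zero differential. It is bounded because its homology is bounded.
\end{proof}

\begin{theorem}\label{thm:conormal}
Let $R=Q/I$ with $(Q,\n)$ a regular local ring, and assume one of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} of Main Theorem~2. Then $R$ is Gorenstein if and only if $\gdim_RI/I^2<\infty$.
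\end{theorem}
\begin{proof}
Only the ``if'' part needs proof, so assume $\gdim_RI/I^2<\infty$.

(a) The completion of $Q$ is a power series ring over a coefficient field of characteristic zero. The conormal module of $\widehat R=\widehat Q/I\widehat Q$ is the completion of $I/I^2$, so it has finite Gorenstein dimension. Choose a prime $\mathfrak P$ of $\widehat R$ lying over $\p$. The complex $\widehat R\otimes_RD$ is dualizing for $\widehat R$. Its localization at $\mathfrak P$ is $\widehat R_{\mathfrak P}\otimes_{R_\p}D_\p$, which has finite projective dimension. So $\widehat R_{\mathfrak P}$ is Gorenstein. By Lemma~\ref{lem:char0}(1) the ring $\widehat R$ is Gorenstein, and hence so is $R$.

(b) This is Lemma~\ref{lem:char0}(2).

(c) By \eqref{eq:foxby} we have $\Ext^2_R(D,D\lot_RI/I^2)=0$. Theorem~\ref{thm:lift} gives $\pd_RD<\infty$, so $R$ is Gorenstein.
\end{proof}

\begin{theorem}\label{thm:kahler}
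Let $R$ be essentially of finite type over a field $k_0$ of characteristic zero. Assume that $R_\p$ is Gorenstein for some prime $\p$, or that $R$ is the localization of a finitely generated positively graded $k_0$-algebra at its irrelevant ideal. Then $R$ is Gorenstein if and only if $\gdim_R\Omega_{R/k_0}<\infty$.
\end{theorem}
\begin{proof}
If the Gorenstein dimension is finite, then condition (2) of Lemma~\ref{lem:der} holds, and Lemma~\ref{lem:char0} applies. The converse holds for every module.
\end{proof}

\begin{remark}
Theorem~\ref{thm:kahler} fails in characteristic $p>0$. The graded ring $R=\mathbb F_p[x,y]/(x^p,y^p)^2$ has a two-dimensional socle, yet $\Omega_{R/\mathbb F_p}$ is free. We know of no such example for the conormal module. By Theorem~\ref{thm:lift}, any example with $I\subseteq\n^2$ must have a map $\E\to\Ext_{Q/I^2}(\kk,\kk)$ of infinite rank.
\end{remark}

A reduced ring localizes to a field at each minimal prime. So Theorems~\ref{thm:conormal} and~\ref{thm:kahler} give the following.

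\begin{corollary}\label{cor:reduced}
Let $R=Q/I$ be reduced, where $Q$ is a regular local ring essentially of finite type over a field $k_0$ of characteristic zero. If $I/I^2$ or $\Omega_{R/k_0}$ has finite Gorenstein dimension over $R$, then $R$ is Gorenstein, and conversely.
\end{corollary}

\end{document}
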